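\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introconorm}{Corollary \ref{cor:conorm}}
\newtheorem*{introcoadd}{Corollary \ref{cor:coadd}}
\newtheorem*{introomt}{Theorem \ref{thm:omt}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cn}[1]{\llbracket #1\rrbracket}
\newcommand{\sphere}[1]{\mathbf{S}_{#1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Strong Klee-And\^o Theorems through averaging]{A short proof of the Strong Klee-And\^o Theorems through averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B20, 46A30 (primary); 46B40, 54C65 (secondary)}

\begin{abstract}
The Strong Klee-And\^o Theorems concern a family of closed cones in a Banach space. They say that if decompositions along the cones, or common points of translates of the cones, always exist, then they can be chosen in a bounded, continuous and positively homogeneous way.

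We give a short self-contained proof of both theorems and of Messerschmidt's Open Mapping Theorem for cone-valued correspondences. It is the textbook proof of Banach's Open Mapping Theorem with one change: as approximate preimage we take the first one, in a well-ordering, with error less than $t$, and average over $t$. No selection theorem, lower hemicontinuity or paracompactness is used.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Banach space $X$ and a family $\{C_\omega\}_{\omega\in\Omega}$ of closed cones in $X$. Following \cite{M}, we are interested in two properties of the family.
\begin{enumerate}
\item \textbf{\emph{Conormality:}} each $x\in X$ is a sum $\sum_\omega c_\omega$ with $c_\omega\in C_\omega$, where $\sum_\omega\norm{c_\omega}$ is at most a fixed multiple of $\norm x$.
\item \textbf{\emph{Coadditivity:}} for each $\xi$ in a given normed space $Z\subseteq X^\Omega$, the translates $\xi_\omega+C_\omega$ have a common point whose norm is at most a fixed multiple of $\norm\xi$.
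\end{enumerate}

The theorem of Klee \cite{Klee} and And\^o \cite{Ando} says that the pair $\{C,-C\}$ is conormal whenever $C$ is a closed cone with $X=C-C$. De Jeu and Messerschmidt extended it to arbitrary families and made the decomposition continuous. Messerschmidt then did the same for coadditivity.

\begin{introconorm}[Strong Klee-And\^o Theorem for conormality {\cite[Theorem 4.1]{dJM}, \cite[Corollary 5.6]{M}}]
If each $x\in X$ is the sum of an absolutely summable family of vectors $c_\omega\in C_\omega$, then there are $\alpha>0$ and continuous positively homogeneous maps $\delta_\omega:X\to C_\omega$ with $x=\sum_\omega\delta_\omega(x)$ and $\sum_\omega\norm{\delta_\omega(x)}\le\alpha\norm x$ for all $x\in X$.
\end{introconorm}

\begin{introcoadd}[Strong Klee-And\^o Theorem for coadditivity {\cite[Corollary 5.5]{M}}]
Take $Z=\mathbf c(\Omega,X)$ or $Z=\ell^\infty(\Omega,X)$. If $\bigcap_\omega(\xi_\omega+C_\omega)\neq\emptyset$ for all $\xi\in Z$, then there are $\alpha>0$ and a continuous positively homogeneous map $\upsilon:Z\to X$ with $\upsilon(\xi)\in\bigcap_\omega(\xi_\omega+C_\omega)$ and $\norm{\upsilon(\xi)}\le\alpha\norm\xi_\infty$ for all $\xi\in Z$.
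\end{introcoadd}

In \cite{M} both results rest on the next theorem.

\begin{introomt}[Open Mapping Theorem for cone-valued correspondences {\cite[Theorem 4.5]{M}}]
Suppose that $T$ is a continuous additive positively homogeneous map from a complete metric cone $C$ into a Banach space $Y$, and that $D\subseteq Y$ is a closed cone. If the sets $\Psi(c):=Tc+D$ $(c\in C)$ cover $Y$, then $\Psi$ maps the open unit ball of $C$ onto an open subset of $Y$.
\end{introomt}

The purpose of this paper is to give a simpler proof of all three statements.

The existing proofs have three stages. First comes an open mapping theorem, obtained from Zabre\u{\i}ko's Lemma in \cite{M} and from a renorming and the Bounded Inverse Theorem in \cite{dJM}. Next, the solution sets are truncated by a ball and shown to form a lower hemicontinuous correspondence. Finally, Stone's Theorem on the paracompactness of metric spaces \cite{Stone} allows Michael's Selection Theorem \cite{Michael} to be applied. The last stage has short treatments; see \cite{Mokobodzki,Rudin,Dydak} for Stone's Theorem and \cite{Gutev} for a recent account of the passage from partitions of unity to selections. One can also bypass the second stage by iterating a continuous approximate right inverse, as is done in direct proofs of the Bartle-Graves Theorem \cite{BG}. That route still takes its approximate inverse from an existence theorem for partitions of unity.

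Here the approximate inverse is given by a formula. Let $S$ map a closed cone onto a Banach space $Y$, continuously, additively and positively homogeneously. By Baire's Theorem there is a ball $B$ in the cone such that $\overline{S(B)}$ contains the unit sphere of $Y$. Well-order $B$ and, for $\norm y=1$, put
\begin{equation}\label{eq:formula}
g(y):=\int_0^1\min\{b\in B:\norm{y-Sb}<t\}\,dt .
\end{equation}
Then $\norm{y-Sg(y)}\le\int_0^1t\,dt=\frac12$, and $g$ is continuous by bounded convergence. One geometric series now produces an exact right inverse, together with its bound and its continuity (Theorem \ref{thm:inverse}). The three statements above follow from three choices of $S$. The only results we import are Baire's Theorem, the Well-ordering Theorem and the Bounded Convergence Theorem on the unit interval.

\medskip

The contribution is the proof, and its ingredients have precedents. The statement of Theorem \ref{thm:inverse} is due to de Jeu and Messerschmidt \cite[Theorems 1.3 and 3.2]{dJM}. Our deductions show, in particular, that their theorems already imply the three statements above. These deductions use the standard device of replacing a correspondence by its graph; see Robinson \cite{Robinson} for the open mapping theorem for convex processes. The category argument and the series are those of Banach and Schauder. Choosing the first point within a random radius is the idea behind the random partitions of Calinescu, Karloff and Rabani \cite{CKR}. Lee and Naor \cite{LN} average over random partitions to extend Lipschitz maps, and Repov\v s, Semenov and \v S\v cepin \cite{RSS} obtain selections by integration, using Milutin maps. Finally, the weight which \eqref{eq:formula} gives to $b$ is $(f_b-\sup_{a\prec b}f_a)^+$, where $f_b:=(1-\norm{y-Sb})^+$. Functions of this form are the first step in Dydak's proof of Stone's Theorem \cite[Section 2]{Dydak}, where they are then made locally finite and normalized. In \eqref{eq:formula} they are the lengths of intervals that partition $(0,1]$, and so these further steps are not needed.

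\medskip

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation, and Section \ref{sec:average} verifies the properties of \eqref{eq:formula}. Section \ref{sec:omt} constructs the right inverse and deduces the Open Mapping Theorem for correspondences. Section \ref{sec:ka} deduces the two Strong Klee-And\^o Theorems.

\section{Definitions and notation}\label{sec:prelim}

Scalars are real. A \emph{cone} in a vector space is a non-empty subset that is closed under addition and under multiplication by non-negative scalars; it may contain lines. A map $f$ is \emph{positively homogeneous} if $f(\lambda u)=\lambda f(u)$ for all $\lambda\ge0$. We write $\sphere Y$ for the unit sphere of a normed space $Y$, and set $\dist(y,\emptyset):=\infty$.

For a Banach space $X$ and a set $\Omega$, the Banach spaces of absolutely summable and of bounded families in $X$ are $\ell^1(\Omega,X)$ and $\ell^\infty(\Omega,X)$. The closed subspace $\mathbf c(\Omega,X)$ of the latter consists of those $\xi$ that have a limit $x\in X$, meaning that, for each $\varepsilon>0$, we have $\norm{\xi_\omega-x}<\varepsilon$ for all but finitely many $\omega$.

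\begin{defn}[\cite{dJM,M}]
A \emph{metric cone} is a commutative cancellative monoid $(C,+,0)$ with a multiplication by non-negative reals and a metric $d$ such that, for $u,v,w\in C$ and $\lambda,\mu\ge0$,
\begin{gather*}
1u=u,\quad(\lambda\mu)u=\lambda(\mu u),\quad(\lambda+\mu)u=\lambda u+\mu u,\quad\lambda(u+v)=\lambda u+\lambda v,\\
d(0,\lambda u)=\lambda d(0,u),\qquad d(u+v,u+w)\le d(v,w).
\end{gather*}
We put $\cn u:=d(0,u)$ and $\mathbb B_C:=\{u\in C:\cn u<1\}$.
\end{defn}

A closed cone in a Banach space is a complete metric cone. In any metric cone $d(u,u+v)\le\cn v$, and hence $\cn{u+v}\le\cn u+\cn v$. Thus, if $\sum_n\cn{c_n}<\infty$, the partial sums of $\sum_nc_n$ form a Cauchy sequence. In a complete metric cone they converge, and $\cn{\sum_nc_n}\le\sum_n\cn{c_n}$.

\section{Continuous approximate right inverses through averaging}\label{sec:average}

This section proves the properties of \eqref{eq:formula}. The functions integrated below are bounded and are constant on each of countably many intervals, so their integrals are just absolutely convergent series.

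\begin{lem}\label{lem:average}
Let $K$ be a closed cone in a Banach space and $S$ a continuous additive positively homogeneous map from $K$ into a Banach space $Y$. Let $M>0$ and $B:=\{c\in K:\norm c\le M\}$. If $\sphere Y\subseteq\overline{S(B)}$, then there is a continuous map $g:\sphere Y\to B$ with $\norm{y-Sg(y)}\le\frac12$ for all $y\in\sphere Y$.
\end{lem}

\begin{proof}
Fix a well-ordering $\prec$ of $B$. For $y\in\sphere Y$ and $t\in(0,1]$, let $p(y,t)$ be the first $b\in B$ with $\norm{y-Sb}<t$. In other words,
\begin{equation}\label{eq:level}
p(y,t)=b\quad\Longleftrightarrow\quad\norm{y-Sb}<t\le\dist\bigl(y,\{Sa:a\prec b\}\bigr).
\end{equation}
Fix $y$. By \eqref{eq:level}, the non-empty level sets of $p(y,\cdot)$ are half-open intervals which partition $(0,1]$. Each has positive length, so there are countably many. Call them $J_k$, let $b_k$ be the value on $J_k$, and define
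\[
g(y):=\int_0^1p(y,t)\,dt=\sum_k|J_k|\,b_k .
\]
Since $K$ is a closed cone and $\sum_k|J_k|=1$, we have $g(y)\in B$. The hypotheses on $S$ allow it to be applied term by term, so
\[
\norm{y-Sg(y)}\le\int_0^1\norm{y-Sp(y,t)}\,dt\le\int_0^1t\,dt=\tfrac12 .
\]

Now let $y_n\to y$ in $\sphere Y$. Unless $t$ is one of the countably many right endpoints of the $J_k$, both inequalities in \eqref{eq:level} are strict for $b=p(y,t)$. Distance functions are continuous, so for large $n$ these inequalities hold with $y_n$ in place of $y$; that is, $p(y_n,t)=p(y,t)$. The Bounded Convergence Theorem, with bound $2M$, gives
\[
\norm{g(y_n)-g(y)}\le\int_0^1\norm{p(y_n,t)-p(y,t)}\,dt\longrightarrow0.\qedhere
\]
\end{proof}

\section{Open Mapping Theorems for cones and for correspondences}\label{sec:omt}

We now insert Lemma \ref{lem:average} into the classical proof of the Open Mapping Theorem.

\begin{thm}\label{thm:inverse}
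Let $S$ be a continuous additive positively homogeneous map from a complete metric cone $K$ onto a Banach space $Y$. Then there are $\alpha>0$ and a map $\sigma:Y\to K$ with
\[
S\sigma(y)=y\quad\text{and}\quad\cn{\sigma(y)}\le\alpha\norm y\qquad(y\in Y).
\]
If $K$ is a closed cone in a Banach space, then $\sigma$ can be taken continuous and positively homogeneous.
\end{thm}

\begin{proof}
Write $K_s:=\{c\in K:\cn c\le s\}$. The sets $S(K_1),S(K_2),\ldots$ cover $Y$, so by Baire's Theorem some $\overline{S(K_N)}$ contains a closed ball, say with center $y_0$ and radius $\varepsilon>0$. Choose $c_0\in K$ with $Sc_0=-y_0$. Adding $Sc_0$ and dividing by $\varepsilon$, we obtain
\begin{equation}\label{eq:dense}
\sphere Y\subseteq\overline{S(K_M)}
\end{equation}
for $M:=(N+\cn{c_0})/\varepsilon$.

By \eqref{eq:dense} there is a map $g:\sphere Y\to K_M$ with $\norm{y-Sg(y)}\le\frac12$ for all $y\in\sphere Y$. If $K$ is a closed cone in a Banach space, we take $g$ to be continuous, by Lemma \ref{lem:average}. Extend $g$ to $Y$ by $g(0):=0$ and $g(y):=\norm y\,g(y/\norm y)$, and put $r(y):=y-Sg(y)$. Then
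\[
\cn{g(y)}\le M\norm y\quad\text{and}\quad\norm{r(y)}\le\tfrac12\norm y\qquad(y\in Y).
\]
With $r^n$ denoting the $n$th iterate of $r$, define
\[
\sigma(y):=\sum_{n=0}^\infty g(r^n(y)).
\]
Since $\cn{g(r^n(y))}\le2^{-n}M\norm y$, the series converges in $K$ and $\cn{\sigma(y)}\le2M\norm y$. Since $S$ is continuous and additive,
\[
S\sigma(y)=\sum_{n=0}^\infty\bigl(r^n(y)-r^{n+1}(y)\bigr)=y .
\]

If $K$ is a closed cone in a Banach space, the extended map $g$ is continuous; at $0$ this follows from $\norm{g(y)}\le M\norm y$. Hence every term $g\circ r^n$ is continuous and positively homogeneous. The series converges uniformly on bounded sets, so $\sigma$ has both properties as well.
\end{proof}

\begin{thm}[Open Mapping Theorem for cone-valued correspondences]\label{thm:omt}
Suppose that $T$ is a continuous additive positively homogeneous map from a complete metric cone $C$ into a Banach space $Y$, and that $D\subseteq Y$ is a closed cone. If the sets $\Psi(c):=Tc+D$ $(c\in C)$ cover $Y$, then $\Psi(\mathbb B_C)=T(\mathbb B_C)+D$ is open in $Y$.
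\end{thm}

\begin{proof}
With coordinatewise operations and the sum of the two metrics, $K:=C\times D$ is a complete metric cone, and $S(c,v):=Tc+v$ maps it onto $Y$. Take $\alpha$ and $\sigma$ from Theorem \ref{thm:inverse}. Let $y=Tc+v$ with $\cn c<1$ and $v\in D$, and let $z\in Y$ satisfy $\alpha\norm z<1-\cn c$. Writing $\sigma(z)=(c',v')$, we have
\[
y+z=T(c+c')+(v+v')\quad\text{and}\quad\cn{c+c'}\le\cn c+\alpha\norm z<1 .
\]
Therefore $y+z\in\Psi(\mathbb B_C)$.
\end{proof}

\section{The Strong Klee-And\^o Theorems}\label{sec:ka}

Throughout this section $X$ is a Banach space and $\{C_\omega\}_{\omega\in\Omega}$ is an arbitrary family of closed cones in $X$. In both corollaries the implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are immediate, so only (1)$\Rightarrow$(3) needs proof. For coadditivity, the argument covers more spaces $Z$ than the two named in the introduction.

\begin{cor}[Strong Klee-And\^o Theorem for coadditivity]\label{cor:coadd}
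Let $Z$ be a vector subspace of $X^\Omega$ with a complete norm for which every map $\xi\mapsto\xi_\omega$ is continuous, such as $\mathbf c(\Omega,X)$ or $\ell^\infty(\Omega,X)$. Put $\Upsilon(\xi):=\bigcap_\omega(\xi_\omega+C_\omega)$. These conditions are equivalent:
\begin{enumerate}
\item $\Upsilon(\xi)\neq\emptyset$ for all $\xi\in Z$.
\item For some $\alpha>0$, each $\Upsilon(\xi)$ with $\xi\in Z$ contains a point of norm at most $\alpha\norm\xi$.
\item For some $\alpha>0$ and some continuous positively homogeneous $\upsilon:Z\to X$, we have $\upsilon(\xi)\in\Upsilon(\xi)$ and $\norm{\upsilon(\xi)}\le\alpha\norm\xi$ for all $\xi\in Z$.
\end{enumerate}
\end{cor}

\begin{proof}
Give $X\oplus Z$ the norm $\norm x+\norm\xi$. The set
\[
K:=\{(x,\xi)\in X\oplus Z:x-\xi_\omega\in C_\omega\text{ for all }\omega\in\Omega\}
\]
is a closed cone, and (1) says that $S(x,\xi):=\xi$ maps $K$ onto $Z$. The continuous positively homogeneous right inverse from Theorem \ref{thm:inverse} has the form $\sigma(\xi)=(\upsilon(\xi),\xi)$, and $\upsilon$ satisfies (3).
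\end{proof}

\begin{cor}[Strong Klee-And\^o Theorem for conormality]\label{cor:conorm}
These conditions are equivalent:
\begin{enumerate}
\item Each $x\in X$ can be written as $\sum_\omega c_\omega$ with $c_\omega\in C_\omega$ and $\sum_\omega\norm{c_\omega}<\infty$.
\item For some $\alpha>0$, each $x\in X$ can be written as $\sum_\omega c_\omega$ with $c_\omega\in C_\omega$ and $\sum_\omega\norm{c_\omega}\le\alpha\norm x$.
\item For some $\alpha>0$ and some continuous positively homogeneous maps $\delta_\omega:X\to C_\omega$, we have $x=\sum_\omega\delta_\omega(x)$ and $\sum_\omega\norm{\delta_\omega(x)}\le\alpha\norm x$ for all $x\in X$.
\end{enumerate}
\end{cor}

\begin{proof}
The set $K:=\{\xi\in\ell^1(\Omega,X):\xi_\omega\in C_\omega\text{ for all }\omega\in\Omega\}$ is a closed cone, and (1) says that the bounded linear map $S\xi:=\sum_\omega\xi_\omega$ takes $K$ onto $X$. Let $\sigma$ be the continuous positively homogeneous right inverse from Theorem \ref{thm:inverse}. Its coordinates $\delta_\omega(x):=\sigma(x)_\omega$ satisfy (3).
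\end{proof}

\begin{rem}
As with the selection arguments of \cite{dJM,M}, the loss in the constant is arbitrarily small: if (2) holds with $\alpha$, then (3) holds with any larger constant. Indeed, (2) gives \eqref{eq:dense} with $M=\alpha$, provided that in Corollary \ref{cor:coadd} we norm $X\oplus Z$ by $\max\{\norm x,\alpha\norm\xi\}$. For $\theta\in(0,1]$, using the condition $\norm{y-Sb}<\theta t$ in Lemma \ref{lem:average} replaces the error $\frac12$ by $\frac\theta2$. The bound on $\sigma$ then becomes $\alpha/(1-\frac\theta2)$.
\end{rem}

\end{document}
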